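# Breathing mode of two-dimensional self-bound Bose droplets without a trial function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the breathing mode of a two-dimensional binary Bose droplet directly from the extended Gross-Pitaevskii equation. For a droplet of vorticity $S$ we prove $\omega_0\le\sqrt2\,|\mu|/(1+|S|)$, so every vortex droplet, whatever its norm $N$, has a radial mode below the self-evaporation threshold $|\mu|$. For non-rotating droplets we write the energy of a radial deformation as an exact sum of squares. It follows that there is exactly one droplet for each norm and that it is stable. Its breathing mode is bound for $N\ge41.2$ and also for $N\le1$, so binding is not confined to large droplets. We obtain the exact frequency as $N\to0$ and, including the surface-tension correction, as $N\to\infty$. In the latter limit the super-Gaussian prediction is too high by 17.6%.

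## I. Introduction

A Bose mixture whose mean-field interactions nearly cancel can hold together without a trap, because the Lee-Huang-Yang correction then fixes an equilibrium density [1,2]. Such droplets have been observed in three dimensions [3] and recently in two [4]. Their chemical potential $\mu$ is negative, and an excitation with frequency above $|\mu|$ decays by emitting atoms. In three dimensions the breathing mode crosses this threshold in a range of atom numbers [1], while in one dimension it always stays below it [5].

The two-dimensional case was taken up by Stürmer *et al.* [6]. For non-rotating droplets they found a bound breathing mode for $N\gtrsim36$ from a super-Gaussian ansatz (see also [7]), and for $N\gtrsim21$ from simulations. For vorticities $S=1,2,3$ their simulations gave a bound mode at all stable norms up to $N=1000$. Later studies solved the linearized equations numerically [8,9] and evaluated a sum rule with trial profiles [9]. In related models a soft breathing mode emerges near the Townes soliton [10,11], and an immiscible mixture has a self-evaporation interval between two bound regimes [10].

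On the mathematical side, Carles and Sparber [12] proved that the non-rotating droplet is unique at fixed $\mu$. They left open its uniqueness at fixed $N$, and with it the stability of the individual droplet. The analogous question for two competing powers was recently settled, up to the mass-critical exponent [13]. Those theorems do not cover the logarithmic nonlinearity.

Here we prove the following statements without approximating the profile. To our knowledge none has been proved before.

1. Every vortex droplet satisfies $\omega_0\le\sqrt2\,|\mu|/(1+|S|)$, for all $S$ and all $N$.
2. For $S=0$ and every $N$, the droplet is unique and orbitally stable, with $dN/d\mu<0$ and $\omega_0>0$.
3. For $S=0$ the breathing mode is bound if $N\le1$ or $N\ge41.2$.
4. For $S=0$ one has $\omega_0/|\mu|\simeq1.07\sqrt N$ as $N\to0$, and $\omega_0\simeq1.828\,N^{-1/2}(1+1.36\,N^{-1/2})$ as $N\to\infty$. The exact constants are given in Eqs. (17) and (28).

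Section II introduces the model and a sum rule. Section III treats non-rotating droplets, first their stationary properties and then their breathing mode. Section IV turns to droplets with angular momentum, and Sec. V lists what remains open.

## II. Model

In the units of Ref. [6], the symmetric mixture obeys the extended Gross-Pitaevskii equation (eGPe)

$$
i\partial_t\Psi=\left(-\tfrac12\nabla^2+|\Psi|^2\ln|\Psi|^2\right)\Psi .\tag{1}
$$

Integrals without a written measure run over the plane. With $n=|\Psi|^2$ we set

$$
N=\int n,\qquad T=\tfrac12\int|\nabla\Psi|^2,\qquad I=\int n^2,\qquad M=\int r^2n .
$$

The energy is $E=T+\int\mathcal E(n)$, with $\mathcal E=\frac12n^2(\ln n-\frac12)$. The uniform liquid has pressure and squared sound velocity

$$
P=\tfrac12n^2\left(\ln n+\tfrac12\right),\qquad c^2=\frac{dP}{dn}=n(\ln n+1).
$$

Its pressure vanishes at $n_0=e^{-1/2}$, where the chemical potential is $\mu_0=-n_0/2$.

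By a droplet of vorticity $S\ge0$ we mean a state $\Psi=e^{iS\theta-i\mu t}\psi(r)$, with $\psi>0$ for $r>0$, that minimizes $E$ at given $N$ and $S$. The dilation $\psi\to\lambda^{-1}\psi(r/\lambda)$ changes the energy to

$$
E(\lambda)=\lambda^{-2}(E-I\ln\lambda).\tag{2}
$$

A stationary state therefore has $E=-I/2$. Multiplying the stationary equation by $\psi$ and integrating then gives

$$
-\mu N=T+I/2.\tag{3}
$$

A radial perturbation $\psi\to\psi+u+iv$ obeys $\dot u=L_-v$ and $\dot v=-L_+u$, where

$$
L_-=-\tfrac12\nabla^2+\frac{S^2}{2r^2}+n\ln n-\mu,\qquad L_+=L_-+2c^2(n).
$$

Since $L_-\psi=0$ and $\psi$ has no nodes, $L_-$ is strictly positive on the radial functions orthogonal to $\psi$. On this space the squared frequencies form the spectrum of the self-adjoint operator $\mathcal H=L_-^{1/2}L_+L_-^{1/2}$ [14]. Its continuum is $[\mu^2,\infty)$, because $n\to0$ at infinity.

Let $\omega_0^2\le\omega_1^2\le\dots$ be the min-max values of

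$$
\frac{V}{K},\qquad V=2\langle u,L_+u\rangle,\quad K=2\langle u,L_-^{-1}u\rangle,\quad u\perp\psi .\tag{4}
$$

Each value below $\mu^2$ is an eigenvalue. We call the breathing mode *bound* if $\omega_0<|\mu|$.

It is convenient to describe $u$ by a radial displacement $\xi(r)$,

$$
2\psi u=\nabla\cdot(n\xi\hat{\mathbf r}).\tag{5}
$$

If $\Phi'=\xi$, then $L_-(\Phi\psi)=-u$, and hence $K=\int n\xi^2$.

The uniform dilation $\xi=r$ corresponds to $u=g\equiv\psi+r\psi'$. Applying $1+r\partial_r$ to the stationary equation gives

$$
L_+g=2(n+\mu)\psi .\tag{6}
$$

For this displacement $V=2I$ and $K=M$. We thus obtain the monopole sum rule [15], $\omega_0^2\le\bar\omega^2\equiv2I/M$. With Eq. (3) it reads

$$
\frac{\bar\omega}{|\mu|}=\frac{\sqrt{8\nu}}{\nu+h},\qquad \nu=\frac{IM}{N^2},\quad h=\frac{2TM}{N^2}.\tag{7}
$$

Two inequalities control $h$ and $\nu$ for any profile:

$$
h\ge(1+S)^2,\qquad \nu\ge N/N_C,\qquad N_C=9\pi/4 .\tag{8}
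$$

The first is the uncertainty relation. It holds because

$$
\int(\psi'-S\psi/r+ar\psi)^2=2T-2a(1+S)N+a^2M
$$

is non-negative for all $a$. The second is an inequality of Carlson type. The Cauchy-Schwarz inequality gives $a^2N-M\le\int n\,(a^2-r^2)_+\le(\pi a^6I/3)^{1/2}$, and we choose $a^2=3M/N$.

## III. Exact analysis of the non-rotating droplet

For $S=0$ we use two results of Ref. [12].

- A positive decaying solution exists precisely for $\mu_0<\mu<0$. Up to translations it is unique, radial and non-increasing, and it decays exponentially.
- For every $N>0$ the energy has minimizers. Each is such a solution up to a phase and a translation, and the set of minimizers is orbitally stable in $H^1$.

### A. Stationary properties

Take any positive solution and put $p=-\psi'/\psi$ and $y=rp$. We define

$$
\tau=\tfrac12\psi'^2+\mu n-\mathcal E(n).
$$

The stationary equation $\psi''+\psi'/r=2(n\ln n-\mu)\psi$ gives $\tau'=-\psi'^2/r$ and $y'/r=p^2-2(n\ln n-\mu)$. Therefore

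$$
\tau=\int_r^\infty\frac{\psi'(s)^2}{s}\,ds>0,\qquad \tau=P+\frac{ny'}{2r}.\tag{9}
$$

Let us now compute $V$ for a smooth, compactly supported displacement. The corresponding functions $u$ are dense in the form domain of Eq. (4). We write

$$
\xi=r\chi,\qquad \eta=r\chi',\qquad D=\nabla\cdot(\xi\hat{\mathbf r})=2\chi+\eta ,
$$

so that $u=\chi g+\frac12\eta\psi$. Integrating by parts, and using $L_+\psi=2c^2\psi$, we find

$$
\begin{aligned}
\langle\chi g,L_+\chi g\rangle&=\int\Big[\chi^2gL_+g+\frac{g^2\eta^2}{2r^2}\Big],\\
\langle\eta\psi,L_+\chi g\rangle&=\int\Big[\chi\eta\,\psi L_+g+\frac{\psi'g-3\psi g'}{4r}\,\eta^2\Big],\\
\tfrac14\langle\eta\psi,L_+\eta\psi\rangle&=\int\Big[\tfrac12nc^2\eta^2+\tfrac18n\eta'^2\Big].
\end{aligned}
$$

By Eq. (6), the two terms containing $L_+g$ add up to

$$
\int\frac{n+\mu}{r}\,(r^2n\chi^2)'=-\int rnn'\chi^2=\tfrac14\int n^2(D^2-\eta^2).
$$

Inserting $g=(1-y)\psi$ and $nc^2-\frac12n^2=2P$ gives

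$$
V=\int\Big\{\tfrac12n^2D^2+\tfrac14n\eta'^2+\Big[\frac{n(1-y)}{r^2}+\frac{3ny'}{2r}+2P\Big]\eta^2\Big\}.
$$

One more integration by parts shows that

$$
\int\frac n4\Big[\eta'+\frac{2(1-y)}{r}\eta\Big]^2=\int\Big\{\tfrac14n\eta'^2+\Big[\frac{n(1-y)}{r^2}+\frac{ny'}{2r}\Big]\eta^2\Big\}.
$$

The remaining coefficient of $\eta^2$ is $2\tau$, by Eq. (9). We arrive at the identity

$$
\boxed{\;V=\int\Big\{\tfrac12n^2D^2+2\tau\eta^2+\frac{[(r^2n\eta)']^2}{4r^4n}\Big\}\;}\tag{10}
$$

in which every term is non-negative.

This positivity has a simple origin. Regard $n$ as a function of the enclosed norm $m\in(0,N)$. Then

$$
E=\int_0^N\frac n2\Big(\ln n-\frac12\Big)dm+\frac\pi2\int_0^N\!dm\int_0^m\!dm'\,\frac{(dn/dm)^2}{n(m')},
$$

and both terms are convex in $n(\cdot)$. This is in the spirit of McCann's displacement convexity [16], with a different variable.

By approximation and Fatou's lemma, $V\ge\frac12\int n^2D^2$ holds for every radial $u\perp\psi$ in $H^1$. Since $D=0$ forces $\xi=0$, the operator $L_+$ is strictly positive on these functions. As $\omega_0^2$ is either an eigenvalue or equal to $\mu^2$, we obtain $\omega_0>0$.

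On the other hand, differentiating the stationary equation gives $L_+\psi'=-\psi'/(2r^2)$, so that $\langle\psi',L_+\psi'\rangle<0$. It follows that $L_+$ has no radial zero mode. Otherwise a combination of that mode and $\psi'$ would be orthogonal to $\psi$ and have $V\le0$.

By the implicit function theorem, $w=\partial_\mu\psi$ therefore exists and solves $L_+w=\psi$. Moreover $\langle\psi,w\rangle\ne0$, since otherwise $w\perp\psi$ and $\langle w,L_+w\rangle=0$. We may thus decompose $\psi'=aw+u$ with $u\perp\psi$, which gives

$$
0>\langle\psi',L_+\psi'\rangle=a^2\langle\psi,w\rangle+\langle u,L_+u\rangle .
$$

Hence

$$
\frac{dN}{d\mu}=2\langle\psi,w\rangle<0\qquad\text{for all }\mu_0<\mu<0 .\tag{11}
$$

Every norm is attained by a minimizer, so $\mu\mapsto N$ is a decreasing bijection from $(\mu_0,0)$ onto $(0,\infty)$. Each positive solution is then the only minimizer at its norm, up to phase and translation. By the second result of Ref. [12], it is orbitally stable.

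### B. Binding of the breathing mode

Let $\varphi$ be the Townes profile, the positive radial solution of $-\nabla^2\varphi+\varphi=\varphi^3$, and let $N_T=\frac12\int\varphi^2\simeq5.85$. The sharp Gagliardo-Nirenberg inequality [17] states that

$$
G\equiv 2TN/I\ge N_T ,
$$

with equality only for rescaled copies of $\varphi$.

Since $h/\nu=G/N$ and $h\ge1$, Eq. (7) gives $\bar\omega/|\mu|\le\sqrt{8NG}/(N+G)$. This expression decreases with $G$ for $G\ge N$. Likewise $\sqrt{8\nu}/(\nu+1)$ decreases with $\nu$ for $\nu\ge1$. Using $G\ge N_T$ in the first case and Eq. (8) in the second, we obtain

$$
\frac{\omega_0}{|\mu|}\le\frac{\sqrt{8NN_T}}{N+N_T}\quad(N\le N_T),\qquad
\frac{\omega_0}{|\mu|}\le\frac{\sqrt{8NN_C}}{N+N_C}\quad(N\ge N_C).\tag{12}
$$

The breathing mode is therefore bound whenever

$$
\boxed{\;N<(3-2\sqrt2)N_T\simeq1.004\qquad\text{or}\qquad N>(3+2\sqrt2)N_C\simeq41.2\;}\tag{13}
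$$

Binding is thus not governed by a single minimum norm. The variational formulas of Ref. [6] also give $\omega_0/|\mu|\to0$ when followed to $N\to0$, but that regime is not discussed there.

### C. Small droplets

For any profile of norm $N$, minimizing Eq. (2) over $\lambda$ gives

$$
\min_\lambda E(\lambda)=-\frac{n_0N}{2}\,e^{-G/N-\Sigma},\qquad \Sigma=\frac1I\int n^2\ln n-\ln\frac IN .\tag{14}
$$

Both $G$ and $\Sigma$ depend only on the shape of the profile, and $\Sigma\ge0$ by Jensen's inequality. Let $\Sigma_T$ be the value of $\Sigma$ for $\varphi$. Comparing the droplet with this shape gives $G/N+\Sigma\le N_T/N+\Sigma_T$. Hence $G=N_T+O(N)$ and $0\le\Sigma\le\Sigma_T$. Equation (3) and $E=-I/2$ yield

$$
|\mu|=\frac{n_0}{2}\Big(1+\frac GN\Big)e^{-G/N-\Sigma}.\tag{15}
$$

Write $\psi=A\,q(\kappa r)$, with $A$ and $\kappa$ fixed by $\int q^2=\int|\nabla q|^2=2N_T$. Then $\kappa^2=2T/N$ and $A^2=GI/(2N_TN)$. As $N\to0$ this gives

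$$
\kappa^2\simeq2|\mu|,\qquad A^2\simeq N|\mu|/N_T,\qquad \ln A^2=-N_T/N+O(1).
$$

The functions $q$ are radial and optimize the Gagliardo-Nirenberg inequality asymptotically. Radial compactness in $L^4$ and uniqueness of the optimizer [17] imply $q\to\varphi$ in $H^1$. The stationary equation upgrades this to convergence in $H^2$, hence uniform convergence, with uniform exponential decay. In particular,

$$
\Sigma\to\Sigma_T,\qquad G/N-N_T/N\to0,\qquad h\to h_T=\frac{\int r^2\varphi^2}{\int\varphi^2}\simeq1.19 ,
$$

where the numerical values of $N_T$ and $h_T$ are taken from Ref. [18].

In the variable $\kappa r$, the potentials of $L_-/|\mu|$ and $L_+/|\mu|$ converge uniformly to those of $-\nabla^2+1-\varphi^2$ and $-\nabla^2+1-3\varphi^2$. The first limiting operator is coercive on radial functions orthogonal to $\varphi$. The second is coercive on radial functions orthogonal to both $\varphi$ and $\varphi+r\varphi'$ [19]. By the min-max principle, $\omega_1\ge b|\mu|$ for small $N$. Here and below, $b$ and $C$ denote positive constants independent of $N$.

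We can now bound $\omega_0$ from below by Temple's argument. Consider the spectral measure of $\mathcal H$ in the normalized state $L_-^{-1/2}g$. Its mean is $\bar\omega^2$, and by Eq. (6) its second moment is $m_2=4M^{-1}\int nn'^2$. The function $(s-\omega_0^2)(s-\omega_1^2)$ is non-negative on its support. Integrating this function gives

$$
\omega_0^2\ge\bar\omega^2-\frac{m_2}{\omega_1^2},\qquad
\frac{m_2}{\bar\omega^2}\le\frac{8\,n(0)^2\,G}{N}\le CN\mu^2 .\tag{16}
$$

Thus $\omega_0=\bar\omega\,[1-O(N)]$. Equations (7) and (15) then give, as $N\to0$,

$$
\boxed{\;\frac{\omega_0}{|\mu|}\simeq\sqrt{\frac{8N}{h_TN_T}},\qquad
|\mu|\simeq\frac{n_0N_T}{2N}\,e^{-\Sigma_T-N_T/N}\;}\tag{17}
$$

The super-Gaussian ansatz has $\pi e\ln2\simeq5.92$ in place of $N_T$ in the exponent. It therefore underestimates $\omega_0$ by a factor that grows exponentially in $1/N$.

### D. Large droplets

**Profile.** By Eq. (11), $\delta=\mu-\mu_0\to0$ as $N\to\infty$. Let

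$$
W(n)=n\ln(n/n_0)-n+n_0 ,
$$

which is positive except at $n=n_0$. The definition of $\tau$ becomes

$$
p^2=W(n)-2\delta+2\tau/n .\tag{18}
$$

At $r=0$ this gives $W(n(0))<2\delta$. Hence $n(0)\to n_0$ and $\tau\le\tau(0)\to0$.

Let $n_b$ be the larger root of $n\ln n=\mu$. The condition $\nabla^2\psi(0)\le0$ implies $n\le n_b$. We define the radius $R$ by $N=\pi n_bR^2$ and put $x=r-R$. Fix $n_1\in(1/e,n_0)$, and let $a$ be the radius at which $n=n_1$. The constants $b$ and $C$ may depend on $n_1$.

For $r\ge a$, Eq. (18) gives $p\ge b$. Integrating the stationary equation from $r$ to infinity then gives $p\le C$.

For $r\le a$, the function $\zeta=\sqrt{n_b}-\psi$ satisfies $b^2\zeta\le\nabla^2\zeta\le C\zeta$. By comparison with the modified Bessel function $I_0(br)$, both $\zeta$ and $\zeta'$ decay exponentially inwards from $a$.

It follows that $a=R+O(1)$ and

$$
|n-n_b\mathbf 1_{r<R}|+|\psi'|\le Ce^{-b|x|},\qquad p\le C .\tag{19}
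$$

For bounded $x$, Eq. (18) shows that the profile approaches the planar kink $n'=-2n\sqrt{W}$. On the kink we can use $n$ as integration variable, with $P=\frac12n^2W'(n)$. By dominated convergence,

$$
\int_0^\infty\psi'^2dr\to\sigma,\qquad\int_0^\infty x\,\frac{dP}{dr}\,dr\to\sigma,\qquad\int_0^\infty xn'\,dr\to0 .\tag{20}
$$

The last limit follows from the definition of $R$, which makes $\int(r^2-R^2)n'dr$ exponentially small. The surface tension is

$$
\sigma=\tfrac12\int_0^{n_0}\sqrt W\,dn=\tfrac12n_0^{3/2}\gamma,\qquad \gamma=\int_0^1\sqrt{1-s+s\ln s}\,ds\simeq0.42 .
$$

Up to exponentially small terms, $\tau(0)=P(n_b)$. Equation (9) then gives Laplace's law $P(n_b)\simeq\sigma/R$, that is,

$$
n_b=n_0\,[1+\varepsilon+o(\varepsilon)],\qquad \varepsilon=\frac{2\sigma}{n_0^2R}\simeq\gamma\sqrt{\frac\pi N}.\tag{21}
$$

**Leading order.** We first show that the dilute tail carries little inertia. For $r\ge a$, the weight $r^3n$ has logarithmic derivative at most $-b$. We use two Hardy inequalities on $(a,\infty)$, each obtained by integrating $(fZ^2)'$:

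$$
\begin{aligned}
\int fZ^2dr&\le4b^{-2}\int fZ'^2dr&&\text{if }f'\ge bf,\\
\int fZ^2dr&\le2b^{-1}f(a)Z(a)^2+4b^{-2}\int fZ'^2dr&&\text{if }f'\le-bf .
\end{aligned}
$$

Apply the first to $f=1/(r^3n)$ and $Z=r^2n\eta$, and the second to $f=r^3n$ and $Z=\chi$. The divergence theorem gives $4\pi\xi(a)^2\le\int_{r<a}D^2\le CV$. With Eq. (10) we obtain

$$
\int_{r>a}n\eta^2\le CV,\qquad\int_{r>a}n\xi^2\le CR\,V .\tag{22}
$$

Consequently

$$
K\le n_b\int_{r<a}\xi^2+CRV,\qquad V\ge\tfrac12n_1^2\int_{r<a}D^2 .
$$

On the disc $r<a$, the quotient $\int D^2/\int\xi^2$ has eigenvalues $z_k^2/a^2$ and eigenfunctions $J_1(z_kr/a)$. Here $z_0\simeq2.405<z_1<\dots$ are the zeros of $J_0$. The min-max principle gives $\liminf R^2\omega_k^2\ge n_1^2z_k^2/(2n_0)$, and we may let $n_1\to n_0$.

For the opposite bound we take the trial displacements $J_1(z_ir/R)$ with $i\le k$, cut off beyond $r=2R$. They have $\eta=O(R^{-1})$, while $\eta'$ and $\eta/r$ are $O(R^{-2})$. Since $\int\tau=T=O(R)$, the last two terms of Eq. (10) are $O(1/R)$, whereas the first is of order one. The two bounds agree:

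$$
R^2\omega_k^2\to\tfrac12n_0z_k^2 .\tag{23}
$$

**The eigenfunction near the surface.** Fix $k$ and put $J=J_1(z_k)$. Let $\xi$ now be the exact $k$th mode, normalized by $K=\pi n_0R^2J^2$, so that $V=O(1)$. The bounds above extend to it by approximation.

On the unit disc, $\xi(R\rho)$ has divergence bounded in $L^2$. It is therefore precompact in $L^2$, and also in the uniform norm on $\frac12\le\rho\le1$. By Eq. (22), no part of $K$ is lost to the tail. The limits of the modes $i=0,\dots,k$ are mutually orthogonal, with disc quotients at most $z_i^2$. By induction on $i$, and with a suitable sign, $\xi(R\rho)\to J_1(z_k\rho)$.

Using $\xi'=D-\xi/r$ for $r<a$ and $\xi'=\eta+\xi/r$ for $r>a$, we also find

$$
\int_{r>R/2}n\xi'^2\le C,\qquad \int nD^2\le C .
$$

Hence $\psi\,|\xi(r)-\xi(R)|\le C\sqrt{|x|/R}$ for $r>R/2$. For any function $F$ with $|F|\le C\psi e^{-b|x|}$, this implies

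$$
\int\xi F=2\pi R\Big[J\int_0^\infty F\,dr+o(1)\Big].\tag{24}
$$

**Surface correction.** Set $\kappa=z_k/R$, $\Xi=J_1(\kappa r)$ and $B=\kappa J_0(\kappa r)$. Then $B=\nabla\cdot(\Xi\hat{\mathbf r})$, $B'=-\kappa^2\Xi$ and $B(R)=0$. We test the eigenvalue equation with

$$
U=\alpha\psi'+\tfrac12B\psi .
$$

The function $\alpha$ is a constant $\alpha_0$ times a smooth cutoff that vanishes near the origin and equals one for $r>1$. By Eq. (19), the cutoff causes only exponentially small errors. We have

$$
2\psi U=\nabla\cdot(n\Xi\hat{\mathbf r})+(\alpha-\Xi)n',
$$

so the choice $\alpha_0=J+O(1/R)$ makes $U$ orthogonal to $\psi$.

The mode satisfies $L_+u=-\omega_k^2\Phi\psi+\mathrm{const}\cdot\psi$, with $\Phi=\int_R^r\xi\,dr$. Since $|\alpha-\Xi|\le C(1+|x|)/R$, the integral $\int\Phi(\alpha-\Xi)n'$ is bounded. Therefore

$$
2\langle u,L_+U\rangle=\omega_k^2\int n\xi\Xi+O(R^{-2}).\tag{25}
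$$

On the other hand, up to the cutoff errors,

$$
2L_+U=2c^2B\psi+\tfrac12\kappa^2B\psi+\kappa^2\Xi\psi'-\alpha_0\psi'/r^2 .\tag{26}
$$

We pair the four terms with $u$ in turn, writing $c_b=c(n_b)$.

- By Eq. (5), the first gives $c_b^2\kappa^2\int n\xi\Xi-\int n\xi\,[(c^2-c_b^2)B]'$. We apply Eq. (24) to the last integral, integrate by parts, and use $B\simeq-\kappa^2Jx$ together with Eq. (20). The result is $c_b^2\kappa^2\int n\xi\Xi-2\pi R\kappa^2\sigma J^2+o(1/R)$.
- The second gives $\frac14\kappa^4\int n\xi\Xi=O(R^{-2})$.
- In the third we insert $u=\xi\psi'+\frac12D\psi$. The part containing $D$ is $O(R^{-3/2})$ by the Cauchy-Schwarz inequality. By Eq. (24), the rest is $2\pi R\kappa^2\sigma J^2+o(1/R)$.
- In the same way, the fourth gives $-2\pi\sigma J^2/R+o(1/R)$.

The surface contributions of the first and third terms cancel. Comparing with Eq. (25), and using $\int n\xi\Xi\simeq\pi n_0R^2J^2$, we find

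$$
\omega_k^2=\frac{c_b^2z_k^2}{R^2}-\frac{2\sigma}{n_0R^3}+o(R^{-3}).\tag{27}
$$

By Eq. (21), $c_b^2\simeq\frac12n_0(1+3\varepsilon)$ and $R^{-2}\simeq\pi n_0(1+\varepsilon)/N$. For each fixed $k$ we thus obtain

$$
\boxed{\;\omega_k=z_k\sqrt{\frac{\pi}{2eN}}\left[1+\Big(2-\frac1{z_k^2}\Big)\gamma\sqrt{\frac\pi N}+o(N^{-1/2})\right]\;}\tag{28}
$$

The leading term is the classical acoustic frequency of a liquid disc. In the correction, the term $2$ comes from the compression of the liquid by its own surface, and the term $-1/z_k^2$ from the variation of the Laplace pressure during the oscillation.

The sum rule and the super-Gaussian formula [6,9] both tend to $\sqrt{4\pi/(eN)}$. They exceed the true breathing frequency by the factor $\sqrt8/z_0\simeq1.176$. Improving the trial profile cannot remove this error. It arises because these methods take the displacement proportional to $r$, whereas the true displacement approaches $J_1(z_0r/R)$.

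## IV. Breathing mode in droplets with angular momentum

Let us first check that a droplet exists for every $S\ge1$ and every $N>0$. The infimum of $E$ is negative by Eq. (2). Since $\mathcal E(n)\ge\mu_0n$, the infimum is finite and minimizing sequences are bounded in $H^1$.

Bounded radial sequences in $H^1$ are precompact in $L^3\cap L^5$, so the interaction energy converges along a subsequence. Suppose that the weak limit had a smaller norm. Stretching it to $\psi(r/\lambda)$ with $\lambda>1$ would restore the norm, leave $T$ unchanged and lower the negative interaction energy. This would bring $E$ below its infimum, so the limit has norm $N$ and is a minimizer.

Replacing $\psi$ by $|\psi|$, we may take it positive for $r>0$. It has $\mu<0$ by Eq. (3), and hence decays exponentially. Minimality gives $L_+\ge0$ on functions orthogonal to $\psi$, so $\omega_0$ is real.

Equations (7) and (8) hold for every $S$. Since $\nu+h\ge2\sqrt{\nu h}$, they give $\bar\omega/|\mu|\le\sqrt{2/h}$, and therefore

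$$
\boxed{\;\omega_0\le\frac{\sqrt2}{1+S}\,|\mu|\qquad\text{for all }N>0\;}\tag{29}
$$

Negative vorticities follow by reflection. For $S\ge1$ the right-hand side is at most $0.71|\mu|$. The observation made in Ref. [6] for three vorticities and a finite range of norms thus holds for every vorticity and norm, with an explicit margin.

For $N\ge(1+S)^2N_C$, the second inequality in Eq. (8) sharpens the bound to

$$
\frac{\omega_0}{|\mu|}\le\frac{\sqrt{8NN_C}}{N+(1+S)^2N_C}.\tag{30}
$$

These bounds have two consequences for evaporation. First, for $S\ge2$ we have $2\omega_0<|\mu|$, so even two breathing quanta cannot release an atom.

Second, consider a weak radial kick $v\propto r^2\psi$. In linear theory its energy is distributed over the spectrum of $\mathcal H$ according to the spectral measure of $L_-^{-1/2}g$, whose mean is $\bar\omega^2$. By Markov's inequality, a fraction of at most $2/(1+S)^2$ of this energy enters the continuum.

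## V. Conclusions

We have replaced the variational and numerical picture of the two-dimensional breathing mode by statements about the exact solutions of the eGPe. Every vortex droplet has a radial mode below the evaporation threshold. The non-rotating droplet is unique and stable at each norm, which answers the question left open in Ref. [12]. Its breathing mode is bound at both small and large norms, with the limiting frequencies given in Eqs. (17) and (28).

Some questions remain open. For $S=0$ our bounds do not decide whether the mode is bound in the interval $1.004\lesssim N\lesssim41.2$. The simulations of Ref. [6] indicate binding down to $N\approx21$, which we have not proved. Any self-evaporation window of the breathing mode must lie inside that interval.

For $S\ge1$ the positivity argument of Sec. III A does not apply, and we have not excluded $\omega_0=0$ at exceptional norms. Equation (29) also concerns only axially symmetric motion. It says nothing about the splitting instability of small vortex droplets [20].
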